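\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm,times}

\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact Results for Thomas-Fermi Thermometry of Strongly Interacting
Trapped Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study Thomas-Fermi (TF) fits to the one-dimensional profiles of a
  trapped unitary Fermi gas at all temperatures $T$, using the local
  density approximation but no approximation for the interactions. We
  prove that the least-squares temperature increases strictly with $T$,
  and that such a fit never amplifies the error of the equation of
  state on which it is based. Its exact calibration follows from the
  kurtosis of the profiles. In the superfluid the fitted temperature
  vanishes as $T^{7/4}$ and the misfit as $T^3$, so that an excellent
  fit can be wrong by an arbitrarily large factor. A maximum-likelihood
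  fit of the same TF function removes this defect. It is also monotonic,
  and stays within constant factors of $T$ at every temperature.
\end{abstract}

\maketitle

The unitary Fermi gas is now among the best characterized strongly
interacting fluids. Its equation of state has been measured to a few
percent, through the superfluid transition \cite{Nascimbene,Ku}. Most of
this knowledge comes from a single kind of observation, the density
profile of a trapped cloud.

Reading a temperature from such a profile remains delicate. The simplest
procedure, introduced by Kinast \textit{et al.}\ \cite{Kinast} and still
in use \cite{Wang}, is to integrate the density over two directions and
fit the result with the finite temperature Thomas-Fermi (TF) profile of
an ideal gas. The Fermi radius is held at its ground state value, which
leaves an empirical temperature as the only parameter. Stajic, Chen and
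Levin \cite{SCL} gave this procedure its theoretical support. They found
numerically that the profiles of a pairing fluctuation theory are close
to the TF form, and concluded that the fits can serve as a thermometer
once they are calibrated. Both the support and the calibration rest on
an approximate theory, and it was soon noted that the systematic errors
could be large \cite{Hu}.

Our aim is to determine what these fits measure when the interactions
are treated exactly. We obtain four results. First, the fit always
orders temperatures correctly, whether or not it is a good fit. This is
a case of a comparison principle which holds for any fluid that expands
on heating, and which also bounds the bias caused by an inexact equation
of state. Second, the calibration is given in closed form by two moments
of the profiles. Third, we find the exact limiting laws of the fitted
temperature and of the misfit at low and high $T$. Fourth, we show that
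the unbounded relative error found at low $T$ disappears when least
squares is replaced by maximum likelihood.

Work since Ref.~\onlinecite{SCL} has mostly sought other thermometers.
The mean square size gives the energy \cite{Thomas}, and $T$ can be
inferred from energy and entropy \cite{Luo} or from density fluctuations
\cite{ZhouHo}. Profiles have been computed in other approximations
\cite{HZ} and fitted with the measured equation of state
\cite{Guajardo}, and the TF temperature has been compared empirically
with other estimates \cite{Sagi}. We know of no earlier theorem on what
a profile fit returns when its equation of state is wrong. The closest
work to our second result is that of Ku \textit{et al.}\ \cite{Ku} and
Desbuquois \textit{et al.}\ \cite{Desbuquois}, who used scale invariance
to integrate a relation between the local pressure and compressibility.
We adapt their idea to global moments, so that no derivative of the data
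is needed.

We begin with the equations and assumptions. The gas is spin balanced
and harmonically trapped, with a fixed atom number $N$. As in
Ref.~\onlinecite{SCL} we use the local density approximation (LDA), that
is, the limit of large $N$ is taken first. The doubly integrated density
is then proportional to the pressure $P(\mu,T)$ of the uniform gas
\cite{ChengYip,HoZhou},
\begin{equation}
\bar n(x)=\frac{2\pi}{m\omega_y\omega_z}\,
P\!\left(\mu-\tfrac12 m\omega_x^2x^2,\,T\right).
\label{eq:nbar}
\end{equation}
The pressure is convex in $(\mu,T)$, as for any equilibrium system. At
unitarity it is homogeneous of degree $5/2$ \cite{Ho}. At $T=0$ it is
$\xi^{-3/2}$ times the ideal value, where $\xi\approx0.37$ is the
Bertsch parameter, and at small fugacity it obeys the virial expansion
\cite{HoMueller}. For the limit $T\to0$ we will also use the phonon
pressure of the superfluid. Nothing is assumed about the location or the
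order of the transition.

Energies are measured in units of the ground state chemical potential
$\sqrt\xi E_F$, where $E_F=k_BT_F=\hbar(3N\omega_x\omega_y\omega_z)^{1/3}$,
and $x$ in units of the ground state radius. We call the reduced
temperature $t=T/(\sqrt\xi\,T_F)$ and the reduced chemical potential
$\nu$. The reduced pressure is $p(y,t)=t^{5/2}f(y/t)$, scaled so that
$p(y,0)=y_+^{5/2}$, with $y_+=\max(y,0)$. The density is
$n=\partial_yp$, and the normalized profile is
\begin{equation}
\rho_t(x)=c\,t^{5/2}f\!\left(\frac{\nu-x^2}{t}\right),\qquad
c=\frac{16}{5\pi}\,,
\label{eq:rho}
\end{equation}
where $\nu(t)$ is fixed by $\int\rho_t\,dx=1$.

The TF profile $g_\tau$ has the same form, with $(t,\nu,f)$ replaced by
$(\tau,\nu_0,f_0)$. Here $f_0=L_{5/2}$ and
\begin{equation}
L_s(z)=\int_0^\infty\!\frac{y^s\,dy}{4\cosh^2[(y-z)/2]}\,,\qquad
L_s'=sL_{s-1}\,.
\label{eq:L}
\end{equation}
Its normalization reads $\tau^3L_3(\nu_0/\tau)=1$. It describes an ideal
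gas of mass $m/\xi$ in the same potential, and $g_0=\rho_0$. Writing
$\ip{a}{b}=\int ab\,dx$ and $\|a\|^2=\ip{a}{a}$, the empirical
temperature of Ref.~\onlinecite{Kinast} is a value of $\tau$ which
minimizes
\begin{equation}
Q(t,\tau)=\|\rho_t-g_\tau\|^2 .
\label{eq:Q}
\end{equation}
A minimizer exists, since at large $\tau$ one has
$Q-\|\rho_t\|^2\simeq(2^{-1/2}-2)/\sqrt{\pi\tau}<0$. At small $\tau$ the
Sommerfeld expansion, $f_0\simeq z^{5/2}+(5\pi^2/8)z^{1/2}$ and
$\nu_0\simeq1-\pi^2\tau^2/3$, gives
\begin{equation}
\frac{\partial g_\tau}{\partial(\tau^2)}=2\pi\psi+\varepsilon_\tau\,,
\qquad \psi=w^{1/2}-\tfrac43w^{3/2},
\label{eq:somm}
\end{equation}
with $w=(1-x^2)_+$. The remainder is
$O[\tau^{1/2}(1+|1-x^2|/\tau)^{-3/2}]$, so it is bounded and
$\int|\varepsilon_\tau|\,dx=O(\tau^{3/2})$.

We will need a known consequence of convexity and scale invariance
\cite{BFM}. The function $p^{2/5}$ is homogeneous of degree one and has
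convex sublevel sets, so it is convex. Thus $h=f^{2/5}$ is convex and
increasing. The density and the entropy per particle are
\begin{equation}
n=\tfrac52\,p^{3/5}h'(z),\qquad \sigma=\frac{h(z)}{h'(z)}-z\,,
\label{eq:nsigma}
\end{equation}
where $z=y/t$. It follows that $n$ increases strictly with $p$ along an
isotherm, and that $\sigma$ is nonincreasing in $z$. Raising $t$ at
fixed $p=(th)^{5/2}$ lowers $z$, and so cannot raise $n$. In other
words, the gas expands on heating. All of this applies to the ideal gas
as well.

This brings us to the main question. \textit{Why should a fit with the
wrong equation of state say anything about the temperature?} The answer
lies in the way a profile changes when the fluid expands. Call a
continuous, bounded, even function $d$ \emph{spreading} if
$\int d\,dx=0$ and there is an $x_d>0$ such that $d$ is negative and
strictly increasing on $[0,x_d)$, and nonnegative for $x\geq x_d$. Two
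facts about such functions do all the work.

\textit{(i) Any two spreading functions have positive overlap.} Label
them so that their crossing points obey $x_1\le x_2$. Since $d_1$
integrates to zero,
\begin{equation}
\ip{d_1}{d_2}=\int d_1(x)\,[d_2(x)-d_2(x_1)]\,dx>0 .
\label{eq:acute}
\end{equation}
Indeed, both factors are negative for $|x|<x_1$. Both are nonnegative
for $|x|\geq x_1$, because $d_2$ increases up to $x_2$, beyond which
$d_2\ge0\ge d_2(x_1)$.

\textit{(ii) Take two clouds with the same $N$ in the same trap. Suppose
that their isotherms obey $n_2(p)\le n_1(p)$ at all pressures present in
one of the clouds. Then the difference of the profiles, second minus
first, is spreading or zero.} To see this, put $u=x^2$ and
$D(u)=p_2(u)-p_1(u)$. This function is locally Lipschitz, even across a
first order transition, and almost everywhere
\begin{equation}
D'(u)=n_1(p_1)-n_2(p_2).
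\end{equation}
Where $D<0$ the right side is positive, since either
$n_1(p_1)\ge n_2(p_1)>n_2(p_2)$ or $n_1(p_1)>n_1(p_2)\ge n_2(p_2)$. Thus
$D$ increases strictly while it is negative, and once it is nonnegative
it remains so. By Eq.~(\ref{eq:nbar}), $D$ is proportional to the
difference of the profiles, whose integral vanishes. This proves (ii).

Profiles at different temperatures have different wings. Hence
$\rho_{t'}-\rho_t$ and $g_{t'}-g_t$ are spreading whenever $t'>t\ge0$.
The derivative $\partial_\tau g_\tau=c\,n_0(x)[\sigma_0(x)+\nu_0']$ is
also spreading, because it integrates to zero and the ideal gas density
$n_0$ falls with $|x|$ while $\sigma_0$ rises. The same holds for
$\psi$, by inspection. We can now state the first result.

\textit{If $0\le t<t'$, and $\tau,\tau'$ are any least-squares fits to
$\rho_t,\rho_{t'}$, then $\tau<\tau'$. In particular, the fitted
temperature determines the true temperature uniquely.} The proof uses
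the standard exchange argument for supermodular problems \cite{Topkis}.
Adding the inequalities $Q(t,\tau)\le Q(t,\tau')$ and
$Q(t',\tau')\le Q(t',\tau)$ gives
\begin{equation}
\ip{\rho_{t'}-\rho_t}{g_\tau-g_{\tau'}}\le0 .
\end{equation}
If $\tau>\tau'$, both entries are spreading, which contradicts (i). If
$\tau=\tau'>0$, subtracting the two stationarity conditions gives
$\ip{\rho_{t'}-\rho_t}{\partial_\tau g_\tau}=0$, again contrary to (i).
Finally $\tau'\neq0$, because for small $s$ Eq.~(\ref{eq:somm}) and (i)
give
\begin{equation}
Q(t',s)-Q(t',0)\simeq-4\pi s^2\ip{\rho_{t'}-\rho_0}{\psi}<0 .
\end{equation}

The same facts bound the bias. Let $g_\tau$ now be the profiles of any
model fluid which expands on heating, such as the ideal gas or a
parametrization of the measured equation of state, and let them be
distinct for distinct $\tau$. Define $\theta(x)$ as the temperature at
which the model has the same pressure and density as the real gas at the
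point $x$ of the axis. \textit{Every least-squares fit at the correct
$N$ satisfies}
\begin{equation}
\inf_x\theta(x)\le\tau\le\sup_x\theta(x).
\label{eq:bracket}
\end{equation}
For the upper bound, let $\theta_+=\sup\theta$. At this temperature the
model is no denser than the gas at any pressure in the cloud, so
$g_{\theta_+}-\rho_t$ is spreading or zero. For $\tau>\theta_+$ the
function $g_\tau-g_{\theta_+}$ is spreading too. By (i), adding it
increases the norm, so $\|g_\tau-\rho_t\|>\|g_{\theta_+}-\rho_t\|$ and
$\tau$ is not optimal. The lower bound follows in the same way from
$\rho_t-g_{\theta_-}$ and $g_{\theta_-}-g_\tau$, with
$\theta_-=\inf\theta$. Thus, if a model gives the function $T(P,n)$
within some relative error throughout the cloud, the fitted temperature
is correct within the same relative error. The error need not be small.

Neither argument requires the profiles to be close to the TF form, which
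was the basis of the conclusion in Ref.~\onlinecite{SCL}. Scale
invariance entered only through the sign of the thermal expansion. For
any fluid which expands on heating, even one with a bi-modal profile,
the exchange argument shows that the fitted temperature never decreases
with $T$. Both results also survive a Gaussian imaging blur applied to
data and model alike. On even functions such a blur has a strictly
totally positive kernel of order two, so it creates no new crossing of
any level and preserves the direction of a single crossing
\cite{Karlin}. It therefore maps spreading functions to spreading
functions.

We turn to the calibration. Let $M_k=\int x^{2k}\rho_t\,dx$, and let
$\kappa=M_2/M_1^2$ be the kurtosis. Since $\rho_{t'}-\rho_t$ is
spreading, $M_1$ increases strictly with $t$, and we may regard $\kappa$
as a function of the mean square size. \textit{One has $\kappa>12/5$ for
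all $T>0$, with equality at $T=0$, and in laboratory units}
\begin{eqnarray}
k_BT&=&m\omega_x^2\langle x^2\rangle
\left(\frac{5\kappa-12}{3}\right)^{1/5}\nonumber\\
&&\times\exp\left[-3\int_{\langle x^2\rangle}^\infty
\frac{3-\kappa(X)}{5\kappa(X)-12}\,\frac{dX}{X}\right].
\label{eq:calib}
\end{eqnarray}
The integral runs over hotter clouds with the same $N$ and mean square
size $X$. Neither $\xi$ nor the absolute density is required.

To prove this, consider $F_k=c\int x^{2k}p(\nu-x^2,t)\,dx$ as a function
of independent variables $\nu$ and $t>0$. It is continuously
differentiable and homogeneous of degree $k+3$. An integration by parts
gives, for $k\ge1$,
\begin{equation}
\partial_\nu F_k=c\int x^{2k}n\,dx=(k-\tfrac12)F_{k-1}.
\label{eq:parts}
\end{equation}
Along the curve $F_0=1$, Euler's relation therefore yields
\begin{subequations}
\begin{eqnarray}
dM_1&=&4M_1\,d\ln t+\tfrac12\,t\,d(\nu/t)\,,\\
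dM_2&=&5M_2\,d\ln t+\tfrac32M_1\,t\,d(\nu/t)\,.
\end{eqnarray}
\end{subequations}
Eliminating $d(\nu/t)$, we find
\begin{equation}
(5M_2-12M_1^2)\,d\ln t=dM_2-3M_1\,dM_1 .
\label{eq:ode}
\end{equation}
To fix the sign of the prefactor, note that $2c\,x^2n$ is a probability
density by Eq.~(\ref{eq:parts}), and that $H=x^2+5p/2n$ equals
$\nu+t\sigma$. In this distribution the means of $x^2$, $H$ and $x^2H$
are $3M_1$, $8M_1$ and $10M_2$. Hence
\begin{equation}
5M_2-12M_1^2=\tfrac12\,t\,{\rm Cov}(x^2,\sigma)>0 ,
\end{equation}
because $\sigma$ is nondecreasing in $|x|$ and not constant. At $t=0$
one has $M_1=1/8$ and $M_2=3/80$, so $\kappa=12/5$.
Equation~(\ref{eq:ode}) can now be written as
\begin{equation}
d\ln\frac{t}{2M_1}=\frac{d\kappa+3(3-\kappa)\,d\ln M_1}{5\kappa-12}\,.
\end{equation}
At high temperature $t/2M_1\to1$ and $\kappa=3+O(t^{-3})$. Integrating
down from this limit gives Eq.~(\ref{eq:calib}).

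It was suggested in Ref.~\onlinecite{SCL} that the condensate shows up
in the calibration rather than in the shapes. Equation~(\ref{eq:ode})
shows that the two cannot be separated. The TF profiles obey the same
equation, with $\tau$ in place of $t$. If the fits reproduced $M_1$ and
$M_2$ over some interval of temperatures, $\tau/t$ would be constant
there. Any departure from proportionality is therefore recorded in the
residuals of the fits.

We next find the calibration and the relative rms misfit
$\chi=\|\rho_t-g_\tau\|/\|\rho_t\|$ at low temperature. Let
$\phi(z)=f(z)-z_+^{5/2}$. Deep in the superfluid the thermal pressure is
$\pi^2(k_BT)^4/90\hbar^3v_s^3$, due to phonons of speed
$v_s=(2\mu/3m)^{1/2}$ \cite{HRCZ}. We use this in the form
\begin{equation}
\phi(z)=Bz^{-3/2}+O(z^{-2}),\qquad B=\frac{\sqrt3\,\pi^4}{32}\,\xi^{3/2},
\label{eq:phonon}
\end{equation}
for $z\to\infty$. The universal number $I=\int\phi\,dz$ is then finite
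and positive. \textit{As $t\to0$,}
\begin{subequations}
\label{eq:low}
\begin{eqnarray}
\tau^2&=&\frac{256\,I}{45\pi^3}\,t^{7/2}
+\frac{14B}{\pi^2}\,t^4\ln\frac1t+O(t^4),\qquad\label{eq:lowa}\\
\chi^2&\simeq&\frac{693}{512}\,t^6\int\phi^2\,dz\,.\label{eq:lowb}
\end{eqnarray}
\end{subequations}

For the derivation, write $\rho_t=c(\nu-x^2)_+^{5/2}+e(x)$, with
$e=c\,t^{5/2}\phi[(\nu-x^2)/t]$. This thermal part is concentrated at
the edge of the cloud, a region whose importance at low $T$ has been
noted before \cite{Kinast,HZ}. Taking $\nu-x^2$ as the integration
variable, we find
\begin{eqnarray}
\eta\equiv\int e\,dx&=&cI\,t^{7/2}+O(t^4),\nonumber\\
\ip{e}{\psi}&=&cB\,t^4\ln(1/t)+O(t^4),\nonumber\\
\|e\|^2&\simeq&c^2t^6\!\int\phi^2dz .
\label{eq:edge}
\end{eqnarray}
The atoms at the edge are taken from the bulk. Normalization requires
$\nu^3=1-\eta$, and so, uniformly in $x$,
\begin{equation}
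\rho_t-\rho_0=e-\frac{8\eta}{3\pi}\,w^{3/2}+O(\eta^2).
\label{eq:bulk}
\end{equation}
Optimality implies $\|g_\tau-g_0\|\le2\|\rho_t-\rho_0\|=O(t^3)$, so that
$\tau^2=O(t^3)$ and $|\rho_t-g_\tau|=O(t^{5/2})$. In the stationarity
condition $\ip{\rho_t-g_\tau}{2\pi\psi+\varepsilon_\tau}=0$, the
remainders of Eq.~(\ref{eq:somm}) then contribute only
$O(t^{5/2}\tau^{3/2}+\tau^{7/2})=o(t^4)$. This leaves
\begin{equation}
2\pi\tau^2\|\psi\|^2=\ip{\rho_t-\rho_0}{\psi}+o(t^4).
\end{equation}
Inserting $\|\psi\|^2=4/35$ and $\ip{w^{3/2}}{\psi}=-16/105$ gives
Eq.~(\ref{eq:lowa}). The residual differs from $e$ by $O(t^{7/2})$ in
norm, and $\|\rho_0\|^2=512c^2/693$, which gives Eq.~(\ref{eq:lowb}).

Thus $\tau/t$ vanishes as $t^{3/4}$ while the fit becomes ever better.
To leading order the fit responds only to the depletion of the bulk. The
unknown $I$ can be eliminated by means of the energy, for which
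$E/E_0=8M_1$ \cite{Thomas}. Since $\int x^2e\,dx=\eta+O(t^4)$, we have
$E/E_0-1=20\eta/3+O(t^4)$, whereas $\tau^2\simeq16\eta/9\pi^2$.
Therefore
\begin{equation}
\lim_{T\to0}\frac{E/E_0-1}{\tau^2}=\frac{15\pi^2}{4}\,.
\label{eq:ratio}
\end{equation}
In a scale invariant normal Fermi liquid $\rho_t-\rho_0$ would be
proportional to $t^2\psi$, and the limit would be $2\pi^2/3$ for any
effective mass. The two values differ by the factor $45/8$. We caution
that the second term of Eq.~(\ref{eq:lowa}) is smaller than the first
only by a factor of order $t^{1/2}\ln(1/t)$, and that the LDA at the
edge requires $t\gg N^{-2/9}$. The pure power law should not be expected
in clouds of present size, for which Eq.~(\ref{eq:calib}) is the
practical calibration.

At high temperature we use the second virial coefficients,
$3/(4\sqrt2)$ at unitarity and $-1/(4\sqrt2)$ for the ideal gas
\cite{HoMueller}. The central fugacities are $(T_F/T)^3/6$ and
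$1/6\tau^3$ to leading order. With $\zeta=x/\sqrt t$ and
$G_j=\sqrt{j/\pi}\,\exp(-j\zeta^2)$, we obtain
\begin{equation}
\sqrt t\,(\rho_t-g_\tau)\simeq\delta\,(G_2-G_1)-W\ln(\tau/t),
\end{equation}
where $W=(\zeta^2-\frac12)G_1$ and
$\delta=(3+\xi^{3/2})(T_F/T)^3/48$. In units of $\|G_1\|^2$, the
Gaussian integrals are $\|W\|^2=3/16$,
$\ip{W}{G_2-G_1}=1/4-2/(3\sqrt3)$ and
$\|G_2-G_1\|^2=1+\sqrt2-4/\sqrt3$. Projecting on $W$ gives, up to
$O(\delta^2)$,
\begin{subequations}
\label{eq:high}
\begin{eqnarray}
1-\frac\tau t&=&\frac{4(8\sqrt3-9)}{27}\,\delta\approx0.72\,\delta\,,\\
\chi&=&\Big(\sqrt2-\frac{20}{9\sqrt3}-\frac{10}{81}\Big)^{1/2}\delta
\approx0.088\,\delta\,.\qquad
\end{eqnarray}
\end{subequations}
The fit thus reads low even far above $T_c$, by about eight times its
rms misfit. It looks good in this regime because it absorbs most of the
effect of the interactions into a shift of $\tau$.

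Finally, we show that the failure at low $T$ is due to least squares and
not to the TF function. Let $\tau$ instead maximize the likelihood
$\int\rho_t\ln g_\tau\,dx$, which gives more weight to the edge. For
$t>0$ a maximizer exists, since the likelihood tends to $-\infty$ as
$\tau\to0$ or $\infty$. \textit{This temperature also increases strictly
with $t$. The ratio $\tau/t$ tends to one at high $T$ and to a finite,
nonzero constant at low $T$, and it lies between two positive constants
at all $T$.}

The main step is to show that $\partial_\tau\ln g_\tau$ increases
strictly with $|x|$. Put $z=(\nu_0-x^2)/\tau\le z_0=\nu_0/\tau$,
$r=f_0'/f_0$ and $\ell_s=L_s/L_{s-1}$. Then
\begin{equation}
\tau\,\partial_\tau\ln g_\tau=\tfrac52+(\nu_0'-z)\,r(z).
\label{eq:score}
\end{equation}
The $z$ derivative of the right side is $-r[1+\lambda(\nu_0'-z)]$, where
\begin{equation}
\lambda=-\frac{r'}{r}=\frac{5}{2\ell_{5/2}}-\frac{3}{2\ell_{3/2}}\,.
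\end{equation}
Here $\lambda\geq0$, because $f_0$ is a convolution of log-concave
functions and hence log-concave. Normalization gives
$\nu_0'=z_0-\ell_3(z_0)$. By the Schwarz inequality
$\ell_3'=3-2L_1L_3/L_2^2\le1$, and $\ell_s$ increases with $s$, so
$\nu_0'-z\ge-\ell_3(z)\ge-\ell_{7/2}(z)$. It suffices to prove that
$\lambda\ell_{7/2}<1$.

Let $Y>0$ be a random variable with density proportional to the
integrand of $L_{1/2}$ in Eq.~(\ref{eq:L}). Then $\ell_{3/2}$,
$\ell_{5/2}$ and $\ell_{7/2}$ are the ratios of its successive moments.
Rescale $Y$ to unit mean, which leaves $\lambda\ell_{7/2}$ unchanged,
and call its variance $v^2$. Its density is log-concave, and the third
central moment of a log-concave variable is at most twice the cube of
its standard deviation \cite{BE}. Hence
\begin{equation}
\lambda\ell_{7/2}\le\frac{(1-\frac32v^2)(1+3v^2+2v^3)}{(1+v^2)^2}<1 ,
\end{equation}
since the denominator exceeds the numerator by
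$v^2(\frac12-2v+\frac{11}{2}v^2+3v^3)>0$. This completes the main step.

A spreading function has positive overlap with any function that
increases strictly with $|x|$, by the subtraction used in
Eq.~(\ref{eq:acute}). Consequently the derivative of the likelihood,
$S(t,\tau)=\int\rho_t\,\partial_\tau\ln g_\tau\,dx$, increases strictly
with $t$, and the exchange argument gives strict ordering as before.
Normalization of $g_\tau$ allows us to replace $\rho_t$ by
$\rho_t-g_\tau$ in $S$, which shows that $S(0,\tau)<0$. Also
$S\to\infty$ as $t\to\infty$. For each $\tau>0$, therefore, $S$ has a
single zero $t(\tau)>0$, which is continuous in $\tau$, and every fit
lies on this curve.

It remains to find the limits of $t(\tau)/\tau$. Set $t=\alpha\tau$. As
$\tau\to\infty$, Eq.~(\ref{eq:score}) becomes $x^2/\tau-1/2$, so
$\tau S\to(\alpha-1)/2$ and $t(\tau)/\tau\to1$. As $\tau\to0$, we use
$z$ as the integration variable, with $\nu_0'=O(\tau)$ and
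$\nu-\nu_0=O(\tau^2)$. For $1<z<z_0$ the difference
$\tau^{-5/2}(\rho_t-g_\tau)$ is $O(z^{1/2})$, while Eq.~(\ref{eq:score})
is $O(z^{-2})$. Their product decays exponentially for $z<0$, and the
range $z>z_0/2$, where the Jacobian is singular, contributes only
$O(\tau^{1/2})$ to the integral over $z$. Dominated convergence then gives
\begin{equation}
\frac{S}{c\,\tau^{5/2}}\to\int\!
\left[\alpha^{5/2}f\!\left(\frac z\alpha\right)-f_0(z)\right]
\sigma_0(z)\,r(z)\,dz ,
\end{equation}
where we used $\frac52-zr=\sigma_0r>0$. The first term in the brackets
is the pressure $p(z,\alpha)$, which increases with $\alpha$ from
$z_+^{5/2}<f_0(z)$ to infinity. The integral therefore changes sign at a
single value $0<\alpha_*<\infty$, and $t(\tau)/\tau\to\alpha_*$. A
continuous positive function with these two limits is bounded above and
away from zero, as claimed.

In summary, we have shown within the LDA that the TF fit is a strictly
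monotonic thermometer for the unitary gas at every temperature. This
follows from the thermal expansion of the gas, and does not depend on a
description of its pairs or on the quality of the fit. The calibration
can be read from the profiles through Eq.~(\ref{eq:calib}), and the bias
of a fit with an improved equation of state is limited by
Eq.~(\ref{eq:bracket}). Least squares underestimates $T$ by a factor
which diverges at low temperature, whereas a likelihood fit of the same
function does not. We have not evaluated the universal numbers $I$,
$\int\phi^2dz$ and $\alpha_*$, or the misfit near $T_c$, all of which
require the full equation of state. Away from unitarity our comparison
results hold wherever the thermal expansion is nonnegative, a property
which we have not established there.

\end{document}
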